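# A SHORT PROOF OF THE STRONG LIMIT THEOREMS FOR THE LARGEST ENTRIES OF SAMPLE CORRELATION MATRICES

Claude

*Autonomous unpublished manuscript*

Consider an $n\times p_n$ matrix of i.i.d. random variables, with $p_n$ of the same order as $n$. Let $W_n$ be the largest absolute inner product of two distinct columns and $L_n$ the largest absolute sample correlation. Li and Rosalsky found necessary and sufficient conditions for $W_n/n^\alpha\to0$ a.s. $(\alpha>1/2)$ and for $W_n/\sqrt{n\log n}\to2$ a.s., and deduced the corresponding laws for $L_n$. We give a short, self-contained proof of all four results under the original hypotheses. One exponential estimate yields every upper bound. The lower bound follows from the bivariate central limit theorem and the Cauchy–Schwarz inequality. No Poisson approximation, moderate deviation theorem, Hoffmann-Jørgensen inequality or complete convergence theorem is used.

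**1. Introduction.** The subject of this note goes back to Jiang [6], who proposed testing whether the coordinates of a high-dimensional population are uncorrelated by means of the largest sample correlation. Let $\{X,X_{k,i};\,k\ge1,i\ge1\}$ be i.i.d. random variables and let $\{p_n\}$ be positive integers. Write $\bar X_i=n^{-1}\sum_{k=1}^nX_{k,i}$ and

$$\hat\rho_{i,j}^{(n)}=\frac{\sum_{k=1}^n(X_{k,i}-\bar X_i)(X_{k,j}-\bar X_j)}{(\sum_{k=1}^n(X_{k,i}-\bar X_i)^2)^{1/2}(\sum_{k=1}^n(X_{k,j}-\bar X_j)^2)^{1/2}},$$

where $0/0$ is read as $0$. The two statistics of interest are

$$L_n=\max_{1\le i<j\le p_n}|\hat\rho_{i,j}^{(n)}|,\qquad W_n=\max_{1\le i<j\le p_n}\Big|\sum_{k=1}^nX_{k,i}X_{k,j}\Big|.$$

Jiang obtained the following law of the logarithm.

THEOREM 1.1 ([6]). *If $X$ is nondegenerate, $E|X|^r<\infty$ for every $0<r<30$, and $n/p_n$ has a finite positive limit, then $(n/\log n)^{1/2}L_n\to2$ almost surely (a.s.).*

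Li and Rosalsky [8] weakened these hypotheses to optimal ones and added strong laws of large numbers. Their four main theorems are restated in Section 2. Their upper bounds come from two separate truncation arguments, which use the Baum–Katz theorem, an iterated Hoffmann-Jørgensen inequality and Kolmogorov's exponential inequalities. Their lower bound is reduced, by another truncation, to Lemma 3.1 of [6]. That lemma rests on the Chen–Stein method, Amosova's moderate deviation theorem, a joint tail estimate for overlapping pairs of columns, and interpolation along a subsequence.

Later, Li, Qi and Rosalsky [7], building on [8], showed that the condition for the law of the logarithm for $L_n$ is also necessary when $EX^2<\infty$. Shao and Zhou [10] treated convergence in probability for much larger $p_n$, again by the Chen–Stein method and moderate deviations. The closest work to ours is that of Nkurunziza and Wang [9], who proposed shorter proofs of the upper bounds. They invoke Theorem 3.1 of [8] and the complete convergence theorems of Baum–Katz and Lai, and they refer to [8] for the lower bound. Their argument also passes through an equivalence that fails in general (see Remark 2.1).

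Our proof has two main steps. For the upper bounds, we truncate once, at a small multiple of the norming constant, and apply an exponential maximal inequality. The same computation covers every norming, as well as the column means and variances. For the lower bound, we cut the rows into about $\log n$ blocks and look for a pair of columns whose inner product is large on every block. The central limit theorem makes these events pairwise independent up to a factor $n^{o(1)}$. Hence a group of $n^\gamma$ columns, with $\gamma<1$ close to $1$, contains such a pair with probability $n^{-o(1)}$. Since there are about $n^{1-\gamma}$ independent groups, the probability that all of them fail is summable in $n$.

The individual devices are classical. Truncating inside an exponential bound is the method of Fuk and Nagaev [5]. De Acosta [4] used blocks and the central limit theorem to bound moderate deviations from below, in his proof of the Hartman–Wintner theorem. The second moment inequality is that of Chung and Erdős [3], and series with weights $1/n$ are a familiar route to strong laws [2]. The necessity argument and the passage from $W_n$ to $L_n$ follow [6] and [8]. What is offered as new is the way these devices are combined, above all in Theorem 3.2.

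Section 2 states the four theorems. Section 3 contains the general upper and lower bounds, and Section 4 derives the four theorems from them.

**2. The main results.** From now on, $n/p_n$ is bounded away from $0$ and $\infty$, and $c$ is a fixed integer with $n/c\le p_n\le cn$ for all $n$. Put $X_i=X_{1,i}$ and, for real $p>0$,

$$M_p=\max_{1\le i<j\le p}|X_iX_j|,$$

an empty maximum being $0$. For $n\ge2$, let

$$a_n=n^\alpha\quad\text{if }\alpha>1/2,\qquad a_n=\sqrt{n\log n}\quad\text{if }\alpha=1/2.$$

In both cases $a_n$ is increasing, $a_n=n^{\alpha+o(1)}$, and $a_{[\theta n]}/a_n\to\theta^\alpha$ for every $\theta>0$, where $[\,\cdot\,]$ is the integer part. All four theorems involve the condition

$$\sum_{n\ge2}P(M_n\ge a_n)<\infty.\tag{$C_\alpha$}$$

They carry the same numbers as in [8]. We begin with the two strong laws.

THEOREM 2.1. *Let $\alpha>1/2$. Then $W_n/n^\alpha\to0$ a.s. if and only if $(C_\alpha)$ holds and, in case $\alpha\le1$, $EX=0$.*

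THEOREM 2.2. *Let $1/2<\alpha\le1$. If $X$ is nondegenerate and $(C_\alpha)$ holds, then $n^{1-\alpha}L_n\to0$ a.s.*

REMARK 2.1. Lemma 2.4 of [9] asserts that $(C_\alpha)$ is equivalent to $\sum_n n^2P(|X_1X_2|\ge a_n)<\infty$. Its proof treats the products $X_iX_j$ as independent, and the assertion is false for $\alpha=1$. To see this, let $x_s=2^{4^s}$, let $P(|X|=x_s)=1/(sx_s^3)$ for $s\ge1$, and put the remaining mass at $0$. Then $E|X|^3=\infty$, so that series diverges. On the other hand, suppose $|X_iX_j|\ge n$ and the larger modulus is $x_s$. Then either both moduli equal $x_s$ and $n\le x_s^2$, or $n\le x_sx_{s-1}=x_s^{5/4}$. Therefore

$$\sum_nP(M_n\ge n)\le\sum_s\Big(\sum_{n\le x_s^2}\frac{n^2}{s^2x_s^6}+\sum_{n\le x_s^{5/4}}\frac n{x_s^3}\Big)\le\sum_s(s^{-2}+x_s^{-1/2})<\infty.$$

Thus a proof that assumes $E|X|^{3/\alpha}<\infty$ does not give Theorem 2.1 in full.

The remaining two theorems are the laws of the logarithm.

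THEOREM 2.3. *$W_n/\sqrt{n\log n}\to2$ a.s. if and only if $EX=0$, $EX^2=1$ and $(C_{1/2})$ holds.*

THEOREM 2.4. *If $X$ is nondegenerate and $(C_{1/2})$ holds, then $(n/\log n)^{1/2}L_n\to2$ a.s.*

**3. Two general results.** The first result is an upper bound for $O(n^2)$ random walks, which may depend on one another in any way. Given $\alpha\ge1/2$, set

$$r=\begin{cases}3,&\alpha=1/2,\\ 2,&1/2<\alpha\le1,\\ \min(1,2/\alpha),&\alpha>1,\end{cases}\qquad\text{so that}\quad 1<\alpha r\le2.$$

THEOREM 3.1. *Let $J_1\subset J_2\subset\cdots$ be finite sets with $|J_n|=O(n^2)$ and union $J$. Let $(Y_{k,\nu};\nu\in J)$, $k\ge1$, be i.i.d. families in which every coordinate has the law of $Y$. Assume that $E|Y|^r<\infty$, that $EY=0$ if $\alpha\le1$, and that*

$$\sum_nP\Big(\max_{\nu\in J_n}|Y_{1,\nu}|>\varepsilon a_n\Big)<\infty\qquad\text{for all }\varepsilon>0.\tag{3.1}$$

*Put $\kappa=EY^2$ if $\alpha=1/2$ and $\kappa=0$ otherwise. Then*

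$$Z_n=\max_{\nu\in J_n}\max_{m\le n}\Big|\sum_{k=1}^mY_{k,\nu}\Big|\qquad\text{satisfies}\qquad\limsup_{n\to\infty}\frac{Z_n}{a_n}\le2\sqrt\kappa\quad a.s.$$

PROOF. Fix $x>2\sqrt\kappa$ and $0<\eta<\alpha r-1$. For given $n\ge2$ and $\nu$, let

$$\lambda=\frac{4\log n}{xa_n},\qquad b=\eta\log n,\qquad\xi_k=\min(\lambda Y_{k,\nu},b).$$

For $y\le b$, in the three cases defining $r$, we have respectively

$$e^y\le1+y+\tfrac12y^2+|y|^3e^b,\qquad e^y\le1+y+y^2e^b,\qquad e^y\le1+|y|^re^b.$$

The first two follow from Taylor's formula, and the third from $e^y-1\le e^b\min(1,|y|)$. Now $|\xi_k|\le\lambda|Y_{k,\nu}|$, and $E\xi_k\le0$ when $\alpha\le1$. So in every case

$$Ee^{\xi_k}\le e^\psi,\qquad\text{where }\psi=\tfrac12\kappa\lambda^2+n^\eta\lambda^rE|Y|^r\ge0.$$

Since $n^{1+\eta}\lambda^r=n^{1+\eta-\alpha r+o(1)}\to0$, we get $n\psi=(2-\delta)\log n+o(1)$ with $\delta=2-8\kappa/x^2>0$. The maximal inequality for the positive supermartingale $\exp(\xi_1+\dots+\xi_m-m\psi)$ gives

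$$P\Big(\max_{m\le n}\sum_{k=1}^m\xi_k>\lambda xa_n\Big)\le e^{n\psi-4\log n}=O(n^{-2-\delta}).$$

The same bound holds with $-Y_{k,\nu}$ in place of $Y_{k,\nu}$. The truncation has no effect when $|Y_{k,\nu}|\le\varepsilon a_n$, where $\varepsilon=\eta x/4$. A union bound therefore yields

$$P(Z_n>xa_n)\le nP\Big(\max_{\nu\in J_n}|Y_{1,\nu}|>\varepsilon a_n\Big)+O(n^{-\delta}).$$

Dividing by $n$, summing and using (3.1), we find that

$$\sum_n\frac1nI(Z_n>xa_n)<\infty\qquad\text{a.s.}\tag{3.2}$$

Let $\theta>1$. If $n$ is large and $Z_n>\theta^{2\alpha}xa_n$, then, $Z_n$ being nondecreasing, $Z_m>xa_m$ for all $n\le m\le\theta n$. These indices contribute at least $\log\theta$ to the series (3.2), so a.s. this happens for only finitely many $n$. Now let $\theta\downarrow1$ and $x\downarrow2\sqrt\kappa$. □

We shall twice use the elementary fact that, because $a_n\ge n^\alpha$ for $n\ge3$,

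$$E|Y|^{2/\alpha}<\infty\quad\text{implies}\quad\sum_nnP(|Y|>\varepsilon a_n)<\infty\quad\text{for all }\varepsilon>0.\tag{3.3}$$

For $\alpha>1/2$, the following corollary is contained in Lemma 2 of Bai and Yin [1].

COROLLARY 3.1. *Let $1/2\le\alpha\le1$ and $E|f(X)|^{2/\alpha}<\infty$. Then, a.s.,*

$$\max_{i\le p_n}\Big|\frac1n\sum_{k=1}^nf(X_{k,i})-Ef(X)\Big|$$

*is $O(a_n/n)$ if $\alpha=1/2$ and is $o(a_n/n)$ if $\alpha>1/2$.*

PROOF. Apply Theorem 3.1 with $J_n=\{1,\dots,cn\}$ and $Y_{k,i}=f(X_{k,i})-Ef(X)$. Here $r\le2/\alpha$, and (3.1) follows from (3.3). □

The second result is the lower bound. It requires no moment beyond the second.

THEOREM 3.2. *If $EX=0$ and $EX^2=1$, then $\liminf_{n\to\infty}W_n/\sqrt{n\log n}\ge2$ a.s.*

PROOF. Fix $0<x<2$ and $x^2/4<\gamma<1$. Let $q=1-\Phi(t)$, where $\Phi$ is the standard normal distribution function. Since $\log(1/q)\sim t^2/2$ as $t\to\infty$, we can fix $t>0$ so large that

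$$\beta:=(x/t)^2\log(1/q)<2\gamma.$$

For large $n$, partition $\{1,\dots,n\}$ into $m=[(x/t)^2\log n]$ blocks, each of size at least $\ell=[n/m]$. For $i<j$, define

$$A_{ij}=\Big\{\sum_{k\in B}X_{k,i}X_{k,j}>t\sqrt{|B|}\ \text{ for every block }B\Big\}.$$

If $A_{ij}$ occurs for some $i<j\le p_n$, then

$$W_n>w_n:=tm\sqrt\ell\sim x\sqrt{n\log n}.$$

For distinct pairs $(i,j)$ and $(i',j')$, the vector $(X_iX_j,X_{i'}X_{j'})$ has mean zero and identity covariance matrix, because some index occurs exactly once. Its law depends only on whether the two pairs overlap. As $\ell\to\infty$, the bivariate central limit theorem shows that, on a single block, the inequality in $A_{ij}$ holds with probability $q+o(1)$, and the inequalities for both pairs hold with probability $q^2+o(1)$. These estimates are uniform over blocks and pairs. The blocks are independent and $m=O(\log n)$, so, uniformly,

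$$P(A_{ij})=(q+o(1))^m=n^{-\beta+o(1)},\qquad P(A_{ij}\cap A_{i'j'})=(q^2+o(1))^m=n^{-2\beta+o(1)}.$$

Let $g=[n^\gamma]$, and let $N$ be the number of pairs $i<j\le g$ for which $A_{ij}$ occurs. Then

$$EN=n^{2\gamma-\beta+o(1)},\qquad EN^2\le EN+n^{4\gamma-2\beta+o(1)}.$$

Since $2\gamma>\beta$, the Cauchy–Schwarz inequality gives

$$P(N>0)\ge\frac{(EN)^2}{EN^2}\ge n^{-o(1)}.$$

The first $p_n$ columns contain $[p_n/g]=n^{1-\gamma+o(1)}$ disjoint groups of $g$ columns, and these groups are i.i.d. Consequently,

$$P(W_n\le w_n)\le\big(1-P(N>0)\big)^{[p_n/g]}\le\exp\big(-n^{1-\gamma+o(1)}\big).$$

This is summable. Apply the Borel–Cantelli lemma and let $x\uparrow2$. □

**4. Proofs of the main results.** We first record three properties of $(C_\alpha)$. Versions of them appear in [8] (Lemma 3.1, Remark 2.3 and formula (4.1) there), and we include short proofs.

LEMMA 4.1. *Let $\alpha\ge1/2$.*

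(i) *If $\sum_nP(M_{un}\ge va_n)$ converges for one pair $u,v>0$, then it converges for all such pairs.*

(ii) *$(C_\alpha)$ implies that $E|X|^s<\infty$ for all $0<s<3/\alpha$.*

(iii) *If $X$ satisfies $(C_\alpha)$, then so does $(X-\mu)/\sigma$, for any real $\mu$ and any $\sigma>0$.*

PROOF. (i) Let $2\le p\le p'$ be integers. A uniformly chosen $p$-element subset of $\{1,\dots,p'\}$, independent of the $X_i$, contains a pair attaining $M_{p'}$ with probability at least $\binom p2/\binom{p'}2$. Hence, for all $y$,

$$P(M_{p'}\ge y)\le\frac{p'(p'-1)}{p(p-1)}P(M_p\ge y).$$

Given $u',v'>0$, take an integer $K$ with $K\ge u/u'$ and $K^\alpha>v/v'$, and put $m=[n/K]$. For large $n$ we have $um\le u'n$ and $va_m\le v'a_n$. Thus

$$P(M_{u'n}\ge v'a_n)\le CP(M_{um}\ge va_m)$$

with $C$ independent of $n$. Each value of $m$ arises from at most $K$ values of $n$, which proves (i).

(ii) Let $\pi_n=P(X^2\ge a_n)$. If each half of $X_1,\dots,X_{2n}$ contains a term with $X_i^2\ge a_n$, then $M_{2n}\ge a_n$. So (i) gives $\sum_n(1-e^{-n\pi_n})^2<\infty$, and therefore $\sum_nn^2\pi_n^2<\infty$. As $\pi_n$ is nonincreasing, $\pi_n^2\sum_{k=2}^nk^2$ is bounded, that is, $\pi_n=O(n^{-3/2})$. It follows that $P(|X|\ge y)\le y^{-3/\alpha+o(1)}$ as $y\to\infty$.

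(iii) For $i<j\le n$,

$$|(X_i-\mu)(X_j-\mu)|\le M_n+2|\mu|\max_{h\le n}|X_h|+\mu^2.$$

For each term on the right, the probability that it is at least $\sigma^2a_n/3$ is summable in $n$. For the first term this is (i), for the second it follows from (ii) and (3.3), and the third is constant. □

PROOF OF THEOREMS 2.1 AND 2.3. *Sufficiency.* Apply Theorem 3.1 with

$$J_n=\{(i,j);1\le i<j\le cn\},\qquad Y_{k,(i,j)}=X_{k,i}X_{k,j}.$$

Lemma 4.1(i) gives (3.1), and Lemma 4.1(ii) gives $E|Y|^r=(E|X|^r)^2<\infty$. Also $EY=(EX)^2=0$ when $\alpha\le1$. Since $W_n\le Z_n$, we obtain $W_n/n^\alpha\to0$ a.s. when $\alpha>1/2$. When $\alpha=1/2$ we have $\kappa=1$, so $\limsup_n W_n/a_n\le2$ a.s., and Theorem 3.2 supplies the matching lower bound.

*Necessity.* Suppose that $W_n/a_n$ tends a.s. to the stated limit, $0$ or $2$. Both $p_n$ and $p_{n-1}$ are at least $n/(2c)$. Hence, a.s. for all large $n$,

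$$\max_{1\le i<j\le n/(2c)}|X_{n,i}X_{n,j}|\le W_n+W_{n-1}<5a_n.$$

The variables on the left are independent, as they involve different rows. By the second Borel–Cantelli lemma, $\sum_nP(M_{n/(2c)}\ge5a_n)<\infty$, and $(C_\alpha)$ follows from Lemma 4.1(i).

If $\alpha\le1$, then $EX^2<\infty$ by Lemma 4.1(ii), and $W_n/n\to0$ a.s. The strong law of large numbers for $\sum_kX_{k,1}X_{k,2}$ then gives $(EX)^2=0$.

Finally, let $\alpha=1/2$ and $\sigma^2=EX^2$. Then $\sigma>0$, since otherwise $W_n=0$ a.s. By Lemma 4.1(iii), the sufficiency part applies to $X/\sigma$ and yields $W_n/a_n\to2\sigma^2$ a.s. Thus $\sigma^2=1$. □

PROOF OF THEOREMS 2.2 AND 2.4. Here $1/2\le\alpha\le1$, so $X$ has finite positive variance by Lemma 4.1(ii). Standardizing $X$ changes neither $L_n$ nor, by Lemma 4.1(iii), the validity of $(C_\alpha)$. We therefore assume $EX=0$ and $EX^2=1$. Put

$$s_i^2=\frac1n\sum_{k=1}^nX_{k,i}^2-\bar X_i^2,\qquad\Delta_n=\max_{i\le p_n}\bar X_i^2.$$

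The identity $ns_is_j\hat\rho^{(n)}_{i,j}=\sum_{k=1}^nX_{k,i}X_{k,j}-n\bar X_i\bar X_j$ shows that, when all $s_i$ are positive,

$$\frac{W_n-n\Delta_n}{\max_{i\le p_n}s_i^2}\le nL_n\le\frac{W_n+n\Delta_n}{\min_{i\le p_n}s_i^2}.\tag{4.1}$$

Corollary 3.1 with $f(x)=x$ gives, a.s., $\Delta_n=O(n^{-1}\log n)$ if $\alpha=1/2$ and $\Delta_n=o(n^{2\alpha-2})$ otherwise. In either case, $n\Delta_n=o(a_n)$ and $\Delta_n\to0$ a.s.

Let $\alpha>1/2$. The case $a_n=n$ of Corollary 3.1, with $f(x)=\min(x^2,1)$, gives

$$\liminf_{n\to\infty}\min_{i\le p_n}s_i^2\ge E\min(X^2,1)>0\qquad\text{a.s.}$$

By (4.1) and Theorem 2.1, $nL_n/n^\alpha\to0$ a.s. This is Theorem 2.2.

Let $\alpha=1/2$. Then $EX^4<\infty$ by Lemma 4.1(ii). The case $a_n=n$ of Corollary 3.1, with $f(x)=x^2$, gives $\max_{i\le p_n}|s_i^2-1|\to0$ a.s. By (4.1) and Theorem 2.3, $nL_n/\sqrt{n\log n}\to2$ a.s. This is Theorem 2.4. □

## REFERENCES

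[1] BAI, Z. D. and YIN, Y. Q. (1993). Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. *Ann. Probab.* **21** 1275–1294.

[2] BAUM, L. E. and KATZ, M. (1965). Convergence rates in the law of large numbers. *Trans. Amer. Math. Soc.* **120** 108–123.

[3] CHUNG, K. L. and ERDŐS, P. (1952). On the application of the Borel–Cantelli lemma. *Trans. Amer. Math. Soc.* **72** 179–186.

[4] DE ACOSTA, A. (1983). A new proof of the Hartman–Wintner law of the iterated logarithm. *Ann. Probab.* **11** 270–276.

[5] FUK, D. KH. and NAGAEV, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

[6] JIANG, T. (2004). The asymptotic distributions of the largest entries of sample correlation matrices. *Ann. Appl. Probab.* **14** 865–880.

[7] LI, D., QI, Y. and ROSALSKY, A. (2012). On Jiang's asymptotic distribution of the largest entry of a sample correlation matrix. *J. Multivariate Anal.* **111** 256–270.

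[8] LI, D. and ROSALSKY, A. (2006). Some strong limit theorems for the largest entries of sample correlation matrices. *Ann. Appl. Probab.* **16** 423–447.

[9] NKURUNZIZA, S. and WANG, Y. (2017). On convergence of the sample correlation matrices in high-dimensional data. Preprint, arXiv:1706.06638.

[10] SHAO, Q.-M. and ZHOU, W.-X. (2014). Necessary and sufficient conditions for the asymptotic distributions of coherence of ultra-high dimensional random matrices. *Ann. Probab.* **42** 623–648.
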